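\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ccl}{{\rm ccl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Complete minors in random regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fountoulakis, K\"uhn and Osthus proved that there is an absolute constant $c>0$ such that,
for each fixed $r\ge 3$, a random $r$-regular graph of order~$n$ a.a.s.~has a complete minor
of order at least $c\sqrt n$. We give a short proof of this theorem. The minor is found by one greedy
pass through a word of independent random letters, and the analysis needs only
the configuration model and second moments.
\end{abstract}
\maketitle

\section{Introduction}
A graph $H$ is a \emph{minor} of a graph $G$, written $H\prec G$, if it arises from a subgraph
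of~$G$ by contracting edges. So $K_k\prec G$ precisely when $G$ has $k$ disjoint, non-empty,
connected vertex sets, the \emph{branch sets}, with an edge between every two of them.
The largest such~$k$ is the \emph{contraction clique number} $\ccl(G)$.

Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} estimated this parameter for dense random graphs
in order to verify Hadwiger's conjecture for almost all graphs. Sparse binomial random graphs were
treated by Fountoulakis, K\"uhn and Osthus~\cite{FKO08}. The same authors~\cite{FKO09} then
settled a conjecture of Markstr\"om~\cite{Mark} by proving the theorem below. Here $G(n,r)$ is a
uniformly random simple $r$-regular graph on $n$ labelled vertices (where $rn$ is even), and
a.a.s.~means with probability tending to~$1$.

\begin{theorem}[\cite{FKO09}]\label{main}
There is an absolute constant $c>0$ with the following property. If $r\ge 3$ is fixed,
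then a.a.s.\ $c\sqrt n\le \ccl(G(n,r))\le 2\sqrt{rn}$.
\end{theorem}

The proof in~\cite{FKO09} uses Janson's contiguity theorem~\cite{Jan} to pass to the union of
a Hamilton cycle and a random perfect matching. It builds the minor in $\Theta(\log n)$ rounds, each
relying on Hall's theorem and on several concentration estimates.
Later proofs go through expansion, which $G(n,r)$ a.a.s.~has by a theorem of Bollob\'as~\cite{Bol88}.
Krivelevich and Nenadov~\cite{KN} (see also~\cite{Kri} and the extension in~\cite{LXZ}) found
complete minors of order $\Omega(\sqrt n)$ in edge expanders. They combine spectral bounds for
random walks with the method of Plotkin, Rao and Smith~\cite{PRS}.
Very recently Lin~\cite{Lin} and, independently, Conroy, Le and Spalding-Jamieson~\cite{CLS}
used optimal transport to show that $K_h$-minor-free graphs have balanced separators of size
$O(h\sqrt n)$. Together with~\cite{Bol88}, this also yields Theorem~\ref{main}.
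These later results are more general than Theorem~\ref{main}, and~\cite{KN} also determines
how the order of the minor grows with~$r$.

Our aim is to prove Theorem~\ref{main} itself as simply as possible. We use no contiguity, expansion,
eigenvalues or duality, and we treat all $r\ge 3$ at once. The only result about random graphs
that we quote is that the configuration model is simple with probability bounded away from~$0$.

The closest earlier work is~\cite{FKO08,FKO09}, and we take the shape of the minor from there:
one path is cut into candidate branch sets, ever longer pieces of a second path join them
(greedily, in~\cite{FKO08}), and candidates lying in too many unjoined pairs are discarded.
The simplification comes from two changes. First, we choose the candidates at random, in a way that makes
all the relevant edges independent. Second, we replace the rounds by a single rule, governed by the
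square root of the number of unjoined pairs. To find the two paths we use depth-first search,
in the manner of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and of Krivelevich and Sudakov~\cite{KS}.
A much finer analysis of this search in the configuration model is given in~\cite{EFMN}.

\section{Sketch of proof of Theorem~\ref{main}}
Depth-first search gives two disjoint paths joined by a random matching of linear size.
We cut the first path into $k=\Theta(\sqrt n)$ candidate branch sets, and label each
matched vertex of the second path by the candidate containing its partner. If the cuts are made
in the right random way, these labels form a word of independent uniform letters.
Two candidates can be joined through any block of the word that contains both their letters.

We read the word from left to right. Suppose that $m$ pairs are still unjoined. If some
candidate lies in more than $2\sqrt m$ of them, we discard it. This lowers $\sqrt m$ by more
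than~$1$, so it happens fewer than $k/\sqrt2$ times. Otherwise the unjoined pairs are well spread,
and as in the birthday problem we see one of them within $O(k/\sqrt m)$ letters on average. Since
$\sum_{m\le k^2}k/\sqrt m=O(k^2)$, a word of linear length is enough.

\section{Models of random $r$-regular graphs}\label{sec:models}
We work in the configuration model~\cite{BC,Bol80}. Give each of $n$ vertices $r$
\emph{half-edges}, and pair up the $rn$ half-edges uniformly at random. Regarding each pair as
an edge gives a multigraph $G^*(n,r)$. Conditional on being simple, it is distributed as $G(n,r)$,
and for fixed~$r$ the probability that it is simple tends to a positive limit
(see~\cite[Section~9.1 and Corollary~9.7]{JLR}). So whatever holds a.a.s.~for $G^*(n,r)$ also holds
a.a.s.~for $G(n,r)$.

Our second model is the random graph~$L_N$. It consists of two disjoint paths $u_1\dots u_N$
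and $v_1\dots v_N$ together with the edges $v_ju_{\pi(j)}$ for $1\le j\le N$, where $\pi$ is a
uniformly random permutation. We will prove the following two statements.

\begin{lemma}\label{reduction}
Fix $r\ge 3$ and let $N:=\lfloor n/500^2\rfloor$. Then $L_N$ and $G^*(n,r)$ can be coupled so that
a.a.s.\ $L_N\prec G^*(n,r)$.
\end{lemma}

\begin{theorem}\label{twopaths}
A.a.s.\ $\ccl(L_N)\ge \sqrt N/25$.
\end{theorem}

Together they give the lower bound in Theorem~\ref{main}, with $c=1/13000$. For the upper bound,
note that if $K_h\prec G(n,r)$ and $h\ge 2$, then $h^2/4\le\binom h2\le rn/2$.

\section{Notation and a concentration inequality}
We write $[k]:=\{1,\dots,k\}$, and we assume throughout that $n$, $N$ and $k$ are large.
We will use Chebyshev's inequality in the following standard form.

\begin{lemma}\label{cheb}
Consider a random experiment with $s$ stages, and let $X_j$ be a random variable determined by the
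first $j$ stages. Suppose that, conditional on any outcome of the first $j-1$ stages, $X_j$ has mean
at most $\mu_j$ and second moment at most~$\nu_j$. Then for all $a>0$,
$$\prob\Big(\sum_j X_j\ge a+\sum_j\mu_j\Big)\le \frac{1}{a^2}\sum_j \nu_j.$$
\end{lemma}
\begin{proof}
Subtract from each $X_j$ its conditional mean given the first $j-1$ stages. The resulting variables have
mean~$0$, are pairwise uncorrelated and have variances at most~$\nu_j$. Apply Chebyshev's
inequality to their sum.
\end{proof}

In particular, let $p'<p$ be fixed, and suppose that each of $s\to\infty$ trials succeeds with
probability at least~$p$, whatever happened before. Applying Lemma~\ref{cheb} to the indicators of failure
shows that a.a.s.~at least $p's$ trials succeed.

\section{Proof of Lemma~\ref{reduction}}
We reveal the pairs one at a time. A half-edge is \emph{free} if its pair has not yet been revealed, and
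to \emph{expose} it is to reveal its partner. At any time the unrevealed pairs form a uniformly random
pairing of the free half-edges. So when we expose a half-edge, its partner lies in a given set~$Z$
of other free half-edges with probability at least $|Z|/(rn)$.

\subsection{Finding two paths with many free half-edges}
We maintain a path~$P$, initially empty, and call a vertex \emph{visited} once it has been put on~$P$.
Repeat the following until $s:=\lfloor n/14\rfloor$ exposures have been made.
\begin{itemize}
\item If $P$ is empty, put an unvisited vertex on it.
\item If the last vertex of $P$ has no free half-edge, remove it from~$P$.
\item Otherwise expose a free half-edge at the last vertex of~$P$. If its partner is at an
unvisited vertex, append that vertex to~$P$.
\end{itemize}
All half-edges at unvisited vertices are free, and at most $2s\le n/7$ vertices are ever visited.
So each exposure finds an unvisited vertex with probability at least $6/7$, and by Lemma~\ref{cheb}
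a.a.s.~at least $5s/6$ vertices are visited. In that case, as $r\ge 3$, the number of half-edges at visited
vertices which are free at the end is at least
$$\frac{5rs}{6}-2s\ge \frac{rs}{6}\ge\frac{rn}{90}.$$
All of them lie on~$P$, because a vertex leaves $P$ only when it has no free half-edge.
Hence we can split $P$ into disjoint subpaths $P_1$ and $P_2$, each carrying at least $rn/200$ free half-edges.
From now on we condition on such an outcome of the search.

\subsection{Finding a random matching between the paths}
Let $A$ consist of one free half-edge from each vertex of $P_2$ that has one, so $|A|\ge n/200$.
Let $Y$ be the (random) set of half-edges on $P_1$ whose partners lie in~$A$.
We claim that a.a.s.~$Y$ contains half-edges at $N$ different vertices.

To see this, expose $t:=\lfloor n/400\rfloor$ half-edges of $A$ in turn. This is possible since each
exposure uses up at most two elements of~$A$. Before each exposure, the vertices of $P_1$ not yet hit
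by these exposures carry at least $rn/200-rt\ge rn/400$ free half-edges. So we hit a new vertex of~$P_1$ with
probability at least $1/400$. By Lemma~\ref{cheb}, a.a.s.~we hit at least $t/500\ge N$ vertices of~$P_1$,
which proves the claim.

We do not condition on these $t$ exposures. Instead, condition on a set $Y$ as in the claim, and fix
$Y'\subseteq Y$ consisting of $N$ half-edges at different vertices. Condition also on the set
$A'\subseteq A$ of partners of~$Y'$. Re-pairing $A'$ with $Y'$ in any way changes neither the outcome
of the search nor the sets $Y$ and~$A'$. So all $N!$ bijections between $A'$ and $Y'$ are equally likely.
Keep only $P_1$, $P_2$ and the $N$ edges between $Y'$ and~$A'$, and contract each path onto the $N$ endvertices
of these edges that it contains. The resulting minor is distributed as~$L_N$.
(In the event of probability $o(1)$ that the construction fails, choose $L_N$ independently.) \qed

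\section{Proof of Theorem~\ref{twopaths}}
\subsection{Setup}
Put $k:=\lfloor\sqrt N/6\rfloor$. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $(0,1]$.
We generate the permutation $\pi$ in the usual way, by letting $\pi(j)$ be the rank of $\xi_j$ in the
increasing order of $\xi_1,\dots,\xi_N$. The \emph{letters} $w_j:=\lceil k\xi_j\rceil$ are independent
and uniform on~$[k]$. For $a\in[k]$, define the \emph{candidate branch set}
$$B_a:=\{u_{\pi(j)}: j\le N,\ w_j=a\}.$$
The $B_a$ are disjoint. Since $w_j$ is a non-decreasing function of $\xi_j$, each $B_a$ is a set of consecutive
vertices of the path $u_1\dots u_N$. Moreover, $v_j$ has a neighbour in $B_{w_j}$ for every $j\le N$.

A \emph{block} is a set of consecutive positions in the word $w_1w_2\dots$, and it \emph{contains} the
letters at these positions.

\begin{lemma}\label{word}
A.a.s.~there are a set $S\subseteq [k]$ with $|S|\ge k/4$ and pairwise disjoint blocks
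$I_{ab}\subseteq[36k^2]$, one for each pair $a<b$ in~$S$, such that $I_{ab}$ contains both $a$ and~$b$.
\end{lemma}

This lemma implies Theorem~\ref{twopaths}. Indeed, $36k^2\le N$, so $\{v_j:j\in I_{ab}\}$ is a subpath of
$v_1\dots v_N$ with a neighbour in $B_a$ and a neighbour in~$B_b$. Add this subpath to $B_a$, for every
pair $a<b$ in~$S$. The enlarged sets $B_a$ with $a\in S$ are the branch sets of a complete minor of order
at least $k/4\ge\sqrt N/25$.

\subsection{The probability that a block contains an unjoined pair}
For $1\le m\le\binom k2$ put $\ell_m:=\lceil k/\sqrt m\,\rceil$, and note that $\ell_m\le 2k/\sqrt m$.

\begin{lemma}\label{birthday}
Let $H$ be a graph with $V(H)\subseteq[k]$ which has $m\ge 1$ edges and maximum degree $\Delta\le 2\sqrt m$.
With probability at least $1/6$, a sequence of $2\ell_m$ independent uniform letters from $[k]$ contains
both endvertices of some edge of~$H$.
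\end{lemma}
\begin{proof}
Write $\ell:=\ell_m$ and call the letters $x_1,\dots,x_\ell,y_1,\dots,y_\ell$. Let $X$ be the number of
pairs $(i,j)$ with $x_iy_j\in E(H)$. Then $\mu:=\ex X=2m\ell^2/k^2\ge 2$. Condition on the event that
a given pair $(i,j)$ is counted by~$X$. Each of the fewer than $2\ell$ pairs that agree with $(i,j)$ in exactly one
coordinate is then counted with probability at most $\Delta/k$, while the pairs that agree with it
in neither coordinate are unaffected. Thus
$$\ex (X^2)\le \mu\,(1+2\ell\Delta/k+\mu)\le\mu(9+\mu).$$
By the Cauchy--Schwarz inequality,
$\prob(X>0)\ge \mu^2/\ex(X^2)\ge \mu/(9+\mu)\ge 2/11>1/6$.
\end{proof}

\subsection{Joining the pairs greedily}
We now prove Lemma~\ref{word}. We maintain a graph $H$ of unjoined pairs, which is initially the complete
graph on~$[k]$. As long as $H$ has $m\ge 1$ edges, we do the following, breaking ties by any fixed rule.
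\begin{itemize}
\item[(a)] If $H$ has a vertex of degree greater than $2\sqrt m$, delete one such vertex.
\item[(b)] Otherwise read the next $2\ell_m$ letters of the word. If this block contains both endvertices
of an edge of~$H$, choose one such edge $ab$ with $a<b$, call the block $I_{ab}$ and delete the edge~$ab$.
\end{itemize}
Let $S$ be the set of vertices that remain when no edges are left. Every pair in $S$ was deleted in~(b),
and so has a block of its own. It remains to bound the number of vertices deleted and the number of letters read.

Deleting a vertex of degree $d>2\sqrt m$ lowers the square root of the number of edges by
$$\sqrt m-\sqrt{m-d}\ge \frac{d}{2\sqrt m}>1.$$
This square root is initially less than $k/\sqrt2$ and never increases. So (a) occurs fewer than
$k/\sqrt 2$ times, and $|S|\ge (1-1/\sqrt2)k\ge k/4$.

For $m=\binom k2,\dots,1$ in turn, let \emph{stage $m$} consist of the steps that start with exactly $m$ edges in $H$,
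and let $T_m$ be the number of letters read during this stage. Condition on any outcome of the
earlier stages. The unread letters are still independent and uniform. If stage $m$ is skipped or consists of a
step of type~(a), then $T_m=0$. Otherwise we repeat~(b) with the same graph $H$ until an edge is deleted.
By Lemma~\ref{birthday} the number of repetitions is geometric with success probability at least $1/6$,
so it has mean at most~$6$ and second moment at most~$72$. Each repetition reads at most $4k/\sqrt m$ letters.
Hence $T_m$ has conditional mean at most $\mu_m:=24k/\sqrt m$ and conditional second moment at most
$\nu_m:=72\cdot 16k^2/m$. Now
$$\sum_{m}\mu_m\le 48k\sqrt{\tbinom k2}<34k^2
\qquad\text{and}\qquad \sum_m\nu_m=O(k^2\log k).$$
So Lemma~\ref{cheb} with $a=2k^2$ shows that the probability of reading more than $36k^2$ letters
is $O(k^{-2}\log k)=o(1)$. This proves Lemma~\ref{word}, and with it Theorems~\ref{twopaths} and~\ref{main}. \qed

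\end{document}
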